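\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\te}{\tilde e}
\newcommand{\node}{H^\infty_{\mathrm{node}}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cran}{\overline{\operatorname{ran}}\,}
\newcommand{\rank}{\operatorname{rank}}
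\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{$C^*$-envelopes from constrained interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $C^*$-envelope of $(\C+BH^\infty)/I_F$, where $B$ is an inner function of degree at least two and $I_F$ is the ideal of functions vanishing on a set $F$ of $n\geq3$ nodes, none of them a zero of $B$. Apart from an explicit family of triples for $B$ of degree two, the envelope is the $C^*$-algebra generated by the natural embedding into matrices over Brown's noncommutative Grassmannian. This answers a question of Ben Ayun and Shamovich. The envelope then has $M_n(\fD)$ as a quotient for every singly generated unital $C^*$-algebra $\fD$, so it is neither of type I nor exact. For the exceptional triples it is $M_3$. When $n$ is at least twice the degree of $B$, we also list all boundary representations.
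\end{abstract}
\maketitle

\section{Introduction}

Let $F=\{z_1,\ldots,z_n\}$ be a set of distinct points in the unit disc $\D$. By Pick's theorem, matrices $W_1,\ldots,W_n$ are the values on $F$ of an analytic function of norm at most one exactly when
\[
\left[\frac{I-W_iW_j^*}{1-z_i\overline{z_j}}\right]_{i,j=1}^n\geq0 .
\]
In Sarason's formulation \cite{Sar}, the quotient of $H^\infty$ by the functions vanishing on $F$ acts completely isometrically on the span of $n$ Szeg\H{o} kernels. On a multiply connected domain one kernel no longer suffices. Abrahamse \cite{Abr} uses a torus of scalar kernels, and Ball's matricial theorem \cite{Ball} uses kernels indexed by unitary matrices of all sizes.

Families of kernels also appear on the disc once the interpolating function is constrained. Davidson, Paulsen, Raghupathi and Singh \cite{DPRS} treated the constraint $f'(0)=0$. They also found triples of nodes for which scalar kernels do not decide matricial problems. Ball, Bolotnikov and ter Horst \cite{BBtH} supplied a sufficient family of matrix-valued kernels. Raghupathi \cite{Rag} considered the algebras
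\[
H_B=\C+BH^\infty,\qquad B\text{ inner}.
\]

Which kernels are really needed is recorded by the boundary representations and the $C^*$-envelope \cite{Arv,Ham} of the quotient by the ideal $I_F$ of functions vanishing on $F$. For the annulus and $n\geq3$, the envelope is $M_n(C(\mathbb T))$; see \cite{McC,McCP}. The envelopes computed in \cite{DPRS,Rag}, where $F$ contains a zero of $B$, are matrix algebras.

Ben Ayun and Shamovich \cite{BAS} studied nodes that avoid the zeros of $B$, for the algebra $\node=\{f\in H^\infty\mid f(0)=f(\lambda)\}$, $0\neq\lambda\in\D$. For $\lambda=1/\sqrt2$ they found four nodes for which $C^*_e(\node/I_F)$ is infinite-dimensional. They also constructed a completely isometric map $\Gamma\colon\node/I_F\to M_n(G_2^{nc})$, and asked whether its range generates the envelope, at least for large $n$. Here $G_r^{nc}$ is Brown's noncommutative Grassmannian \cite{Brown}, the universal unital $C^*$-algebra generated by the entries of an $r\times r$ projection $\mathbf P$.

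We settle this question for all $n\geq3$, and for every $H_B$. Throughout, $B$ is an inner function of degree $d\geq2$, where $d=\infty$ unless $B$ is a finite Blaschke product. Except in Corollary \ref{C}, we assume that $B$ has no zero in $F$. Put
\[
S=\left[\frac1{1-z_i\overline{z_j}}\right],\qquad D_f=\diag(f(z_j)),\qquad Z=D_z,\qquad D=D_B .
\]
The Pick matrix $\Pi=S-DSD^*$ of $B$ has rank $r=\min(n,d)$. Write $\Pi=ee^*$ with $e$ an $n\times r$ matrix, and define
\[
\Psi=DSD^*+e\mathbf Pe^*\in M_n(G_r^{nc}),\qquad \Gamma(f+I_F)=\Psi^{-1/2}D_f\Psi^{1/2}.
\]
For $\node$ this is the map of \cite{BAS}.

When $d<\infty$, let $q=\prod_i(1-\overline{\lambda_i}z)$ be the denominator of $B$, the $\lambda_i$ being the zeros of $B$. We call $F$ \emph{exceptional} if $d=2$, $n=3$ and
\[
\chi_F:=q^{-3}\prod_{j=1}^3(z-z_j)(1-\overline{z_j}z)\in H_B .
\]

\begin{thmA}[Theorem \ref{thm:env} and Proposition \ref{prop:exc}]\label{A}
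Let $n\geq3$. If $F$ is not exceptional, then $C^*_e(H_B/I_F)=C^*(\Gamma(H_B/I_F))$. If $F$ is exceptional, then $C^*_e(H_B/I_F)\cong M_3$, and this is a proper quotient of $C^*(\Gamma(H_B/I_F))$.
\end{thmA}

\begin{thmA}[Theorem \ref{thm:size}]\label{B}
If $n\geq3$ and $F$ is not exceptional, then $M_n(\fD)$ is a quotient of $C^*_e(H_B/I_F)$ for every singly generated unital $C^*$-algebra $\fD$. In particular, the envelope is not exact and not of type I.
\end{thmA}

Thus, for each such $F$, no family of matrix kernels of bounded size decides all matricial interpolation problems on $F$. For $\node$ we obtain a complete dichotomy.

\begin{corA}\label{C}
Let $0\neq\lambda\in\D$ and let $F\subset\D$ have $n$ points. Then $C^*_e(\node/I_F)$ is finite-dimensional if and only if $n\leq2$, or $F$ meets $\{0,\lambda\}$, or $n=3$ and
\begin{equation}\label{eq:excnode}
\prod_{j=1}^3\frac{(z_j-\lambda)(1-\overline{z_j}\lambda)}{z_j(1-|\lambda|^2)}=1 .
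\end{equation}
In all other cases it is not exact.
\end{corA}

Exceptional triples exist for every $\lambda$. Indeed, the factor in \eqref{eq:excnode} takes every negative value on the segment from $0$ to $\lambda$, and it is positive on the rest of that diameter. For $B=z^2$, the three cube roots of any $0\neq c\in\D$ form an exceptional triple.

\begin{thmA}[Theorem \ref{thm:bdry} and Proposition \ref{prop:notmax}]\label{D}
If $n\geq2d$, then every representation of $C^*(\Gamma(H_B/I_F))$ has the unique extension property, and the boundary representations correspond bijectively to the unitary classes of irreducible reduced projections, defined in Section \ref{sec:bdry}. The first assertion fails for $n=d+1$. Hence the bound $n\geq4$ is sharp for $\node$.
\end{thmA}

Section \ref{sec:pick} describes the representations of $H_B/I_F$ by three operator inequalities, and Section \ref{sec:bdry} proves Theorem \ref{D}. With fewer nodes, a kernel need not give a maximal representation. In Section \ref{sec:env} we get around this by adding a large direct summand to the kernel and perturbing the sum. Section \ref{sec:size} proves Theorem \ref{B}.

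\section{Pick family for $H_B$}\label{sec:pick}

Write $\cA=H_B/I_F$ and $\fC=C^*(\Gamma(\cA))$. As an algebra, $\cA$ consists of all functions on $F$. So every unital homomorphism $\rho$ of $\cA$ into the operators on a Hilbert space $H$ has the form $\rho(f)=f(T)$, where $T=\rho(z)$. We call $\rho$ a \emph{representation} if it is completely contractive.

A representation $\pi$ on a space containing $H$ is a \emph{coextension} of $\rho$ if $P_H\pi(f)=\rho(f)P_H$, and an \emph{extension} if $\pi(f)|_H=\rho(f)$. By Sarason's lemma, every dilation is triangular, with an extension and a coextension as corners. Hence $\rho$ is maximal if and only if $H$ reduces all its extensions and coextensions. This is the test used in \cite{McC,BAS}. We use two standard facts \cite{MS,DM}. Every representation has a maximal dilation. The maximal representations are the restrictions of the $*$-representations of $C^*_e(\cA)$ that have the unique extension property.

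Let $\delta_1,\ldots,\delta_n$ be the standard basis of $\C^n$, also viewed as elements of $\cA$, and let $\one=\sum_j\delta_j$. Then $S-ZSZ^*=\one\one^*$. Scalar matrices act on $\C^n\otimes\cE$ through the first factor. Let $\cK_B=H^2\ominus BH^2$. We identify $\C^r$ with the orthogonal complement in $\cK_B$ of the functions vanishing on $F$, and $e$ with evaluation on $F$. If $d\leq n$, then $\C^r=\cK_B$. We put $\te=D^{-1}e$.

For a positive invertible operator $K$ on $\C^n\otimes\cE$, let $\rho_K(f)=K^{-1/2}D_fK^{1/2}$. If $X$ is invertible and block diagonal, then the unitary $(XKX^*)^{-1/2}XK^{1/2}$ intertwines $\rho_K$ and $\rho_{XKX^*}$. For a projection $P$ on $\C^r\otimes\cE$ with range $\cV$, set
\[
K^P=DSD^*+ePe^*=S-eP^\perp e^*,\qquad\rho_P=\rho_{K^P}.
\]
The matrix $K^P$ is the restriction to $F$ of the reproducing kernel of the $H_B$-invariant space $H^2_P=\cV\oplus BH^2(\cE)$. Thus $\rho_P$ is a compression of multiplication on $H^2_P$, and so it is a representation. For $d=2$, kernels of this form appear in \cite{BBtH,BAS}. Up to unitary equivalence, every $*$-representation of $M_n(G_r^{nc})$ is obtained by substituting some $P$ for $\mathbf P$. Its restriction $\sigma_P$ to $\fC$ satisfies $\sigma_P\circ\Gamma=\rho_P$.

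\begin{dfn}
A \emph{majorant} of $\rho$ is an operator $L$ on $H$ such that
\[
B(T)LB(T)^*\leq1\leq L,\qquad TLT^*\leq L .
\]
A \emph{majorant} of $K$ is an operator $L$ such that $DLD^*\leq K\leq L$ and $ZLZ^*\leq L$. Equivalently, $K^{-1/2}LK^{-1/2}$ is a majorant of $\rho_K$.
\end{dfn}

Note that $S$ is a majorant of every $K^P$. The next lemma is a counterpart, for representations, of the matrix inequality criteria for interpolation in \cite{DPRS,BBtH}.

\begin{lem}\label{lem:maj}
A unital homomorphism $\rho$ of $\cA$ is completely contractive if and only if it has a majorant. In that case some $\rho_P$ is a coextension of $\rho$. Consequently, $\Gamma$ is completely isometric.
\end{lem}
\begin{proof}
Let $\rho$ be completely contractive. By the theorems of Arveson and Stinespring, there is a $*$-representation $\sigma$ of $L^\infty(\mathbb T)$ with $f(T)=P_H\sigma(f)|_H$ for $f\in H_B$. Let $\mathcal N$ be the closed span of $\sigma(H^\infty)H$ and put $X=B(T)^{-1}P_H\sigma(B)|_{\mathcal N}$. Then $X\sigma(g)h=g(T)h$ for $g\in H^\infty$ and $h\in H$. Hence $X|_H=1$ and $TX=X\sigma(z)|_{\mathcal N}$. Also $\|B(T)X\|\leq1$. So $XX^*$ is a majorant.

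Conversely, let $L$ be a majorant and $Q=L-TLT^*$. Define $X\colon\C^n\otimes H\to H$ by $X(\delta_j\otimes h)=\rho(\delta_j)Q^{1/2}h$. Then
\begin{equation}\label{eq:X}
XZ=TX,\qquad X(\one\otimes h)=Q^{1/2}h,\qquad XSX^*=\sum_{k\geq0}T^kQT^{*k}=L .
\end{equation}
Therefore $0\leq1-B(T)LB(T)^*\leq Xee^*X^*$. By Douglas's lemma, the middle term equals $XeCe^*X^*$ for some $0\leq C\leq1$. Dilate $C$ to a projection $P$ on $\C^r\otimes(H\oplus H)$ and extend $X$ by zero. Then $XK^PX^*=1$, so $V=X(K^P)^{1/2}$ is a coisometry with $V\rho_P(f)=\rho(f)V$. For the last claim, apply this to a completely isometric representation of $\cA$.
\end{proof}

\begin{lem}\label{lem:shape}
If $S+\Delta$ is a majorant of $K^P$, then
\begin{equation}\label{eq:Delta}
-eP^\perp e^*\leq\Delta\leq\te P\te^*,\qquad \Delta-Z\Delta Z^*\geq0\ \text{ on }\one^\perp\otimes\cE .
\end{equation}
Moreover, $\Delta=(e,\te)M(e,\te)^*$, where $M=\left(\begin{smallmatrix}-h&*\\ *&g\end{smallmatrix}\right)$ is self-adjoint, $0\leq h\leq P^\perp$, $0\leq g\leq P$, and $M$ vanishes on $\ker h\oplus\ker g$.
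\end{lem}
\begin{proof}
The inequalities \eqref{eq:Delta} follow from the definition. Apply Douglas's lemma to $0\leq\Delta+eP^\perp e^*\leq(e,\te)(P^\perp\oplus P)(e,\te)^*$. This gives $M$ with $-P^\perp\oplus0\leq M\leq0\oplus P$. The positive operator $(0\oplus P)-M$ has first diagonal entry $h$, so it kills $\ker h\oplus0$. Likewise $M+(P^\perp\oplus0)$ kills $0\oplus\ker g$.
\end{proof}

We next examine coextensions. Let $\pi$ be a coextension of $\rho_P$ with a majorant $\tilde L$. Put $H=\C^n\otimes\cE$, $K=K^P$ and $J=K^{1/2}P_H$. Since $J\pi(f)=D_fJ$ and $JJ^*=K$, the operator $L=J\tilde LJ^*$ is a majorant of $K$. We call it the \emph{induced} majorant.

Take $\zeta\in\ran\pi(\delta_\ell)^*$, and put $v=J\zeta$ and $w=J\tilde L\zeta$. For a positive operator $N$ we have $\ran JN\subset\cran JNJ^*$. Applying this to the three inequalities satisfied by $\tilde L$, we get
\begin{equation}\label{eq:ranges}
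\begin{gathered}
w-v\in\cran(L-K),\qquad v-\overline{B(z_\ell)}Dw\in\cran(K-DLD^*),\\
(1-\overline{z_\ell}Z)w\in\cran(L-ZLZ^*).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:triv}
If $v\in K(\delta_\ell\otimes\cE)$ for all $\ell$ and $\zeta$, then $H$ reduces $\pi$. If $L=S$, then $H$ reduces both $\pi$ and $\tilde L$.
\end{lem}
\begin{proof}
The first hypothesis says that $P_H$ maps each $\ran\pi(\delta_\ell)^*$ into itself. So $P_H$ commutes with $\pi(\cA)^*$.

If $L=S$, the three ranges in \eqref{eq:ranges} are $e\cV^\perp$, $e\cV$ and $\one\otimes\cE$. The third inclusion gives $w=S\xi$ with $\xi\in\delta_\ell\otimes\cE$. Then
\[
v-K\xi=(v-w)+(S-K)\xi=\bigl(v-\overline{B(z_\ell)}Dw\bigr)-(K-DSD^*)\xi
\]
lies in $e\cV^\perp\cap e\cV=0$. So $H$ reduces $\pi$. Also $w=SK^{-1}v$, that is, $J\tilde L=SK^{-1}J$. Hence $H$ reduces $\tilde L$.
\end{proof}

Extensions are handled by duality. Transposition is isometric on $M_k(H_B)$, so the transpose of a representation is a representation. Taking transposes exchanges extensions and coextensions. A bar denotes conjugation with respect to a fixed orthonormal basis of $\cE$.

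\begin{lem}\label{lem:dual}
There is an invertible diagonal $\Xi\in M_n$ such that the involution $K^\dagger=\Xi\overline{K^{-1}}\Xi^*$ has the following properties.
\begin{enumerate}
\item $\rho_{K^\dagger}$ is unitarily equivalent to the transpose of $\rho_K$.
\item The map $L\mapsto(DLD^*)^\dagger$ fixes $S$, and it sends the majorants of $K$ onto those of $K^\dagger$.
\item $(K^P)^\dagger=K^{P^\dagger}$ for a projection $P^\dagger$.
\end{enumerate}
The unitary in (1) and the projection in (3) vary continuously and respect direct sums.
\end{lem}
\begin{proof}
The contraction $S^{-1/2}ZS^{1/2}$ has both defect indices equal to one. Hence $S^{-1}-Z^*S^{-1}Z=cc^*$ for a vector $c$, and $S^{-1}=C\overline SC^*$ with $C=\diag(c_j)$. Put $\Xi=D(C^*)^{-1}$ and $S_0=DSD^*$. Then $\dagger$ reverses order and exchanges $S$ with $S_0$.

The transpose of $\rho_K$ is $\rho_{\overline{K^{-1}}}$, which gives (1). For (2), note that $ZLZ^*\leq L$ is equivalent to $Z^*L^{-1}Z\leq L^{-1}$.

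For (3), put $G=1+e^*S_0^{-1}e$ and $e'=S_0^{-1}eG^{-1/2}$. Woodbury's formula gives $S_0^{-1}-(K^P)^{-1}=e'P'e'^*$, where $P'$ is the projection onto $G^{1/2}\cV$. Thus
\[
S-(K^P)^\dagger=(\Xi\overline{e'})\,\overline{P'}\,(\Xi\overline{e'})^*.
\]
The case $P=1$ shows that $\Xi\overline{e'}=eU$ for a unitary $U\in M_r$. Take $P^\dagger=1-U\overline{P'}U^*$.
\end{proof}

\section{Boundary representations from matricial interpolation}\label{sec:bdry}

In this section $d\leq n$. Let $R$ be the compression of the shift to $\cK_B$. For $u\in\cK_B$ we have $u-zR^*u\in\C$ and $zu-Ru\in\C B$. Therefore
\begin{equation}\label{eq:mod}
e\equiv ZeR^*,\qquad Z\te\equiv\te R\qquad\text{modulo }\one\otimes\cE .
\end{equation}
Call $P$ \emph{reduced} if $\cV^\perp\subset\cK_B\otimes\cE$ contains no nonzero $R^*$-invariant subspace. Equivalently, $H^2_P$ generates $H^2(\cE)$ as a shift-invariant subspace. Call $P$ \emph{irreducible} if it commutes with no nontrivial projection of the form $1\otimes p$.

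\begin{thm}\label{thm:bdry}
Let $n\geq2d$. Then every $\rho_P$ is maximal, $\fC=C^*_e(\cA)$, and every $*$-representation of $\fC$ has the unique extension property. The boundary representations are, up to unitary equivalence, the $\sigma_P$ with $P$ reduced and irreducible. Two of them are equivalent if and only if the projections are conjugate by a unitary $1\otimes u$.
\end{thm}

We begin by removing an inner divisor, as in \cite{Rag}.

\begin{lem}\label{lem:red}
Every $\rho_P$ is unitarily equivalent to $\rho_{P'}$ for a reduced $P'$.
\end{lem}
\begin{proof}
By the Beurling--Lax--Halmos theorem, the shift-invariant subspace generated by $H^2_P$ is $\Theta H^2(\cE')$ with $\Theta$ inner. It contains $BH^2(\cE)$, so $B=\Theta\Theta'$ for a bounded analytic $\Theta'$. Then also $\Theta'\Theta=B$, so each $\Theta(z_j)$ is invertible. Since $B\Theta H^2(\cE')\subset H^2_P$, we have $H^2_P=\Theta H^2_{P'}$ with $P'$ reduced. Thus $K^P=XK^{P'}X^*$ with $X=\diag(\Theta(z_j))$.
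\end{proof}

Suppose that $n\geq2d$. The function $\omega=q^{-2}\prod_{j\leq2d}(z-z_j)$ spans the space of functions in
\[
\cK_{zB^2}=\{p/q^2\mid\deg p\leq2d\}=\cK_B\oplus\C B\oplus zB\cK_B
\]
that vanish at $z_1,\ldots,z_{2d}$. Write $\omega=\omega_0+\gamma B+zB\omega_1$ accordingly, and put
\[
\kappa=\langle\omega_0,\omega_1\rangle=\langle zB\omega,\omega\rangle .
\]

We may assume that $\kappa\neq0$. Indeed, Theorem \ref{thm:bdry} is unaffected by the change of variable $\varphi=(z-s)/(1-\overline sz)$, which is implemented by the unitary $f\mapsto(f\circ\varphi)\sqrt{\varphi'}$. This change replaces $\kappa$ by a nonzero multiple of
\[
\int_{\mathbb T}\frac{\varphi B|\omega|^2}{|1-\overline sz|^2}=\int_{\mathbb T}\frac{zB|\omega|^2}{(1-\overline sz)^2}.
\]
If this vanished for all $s\in\D$, then $B|\omega|^2$ would belong to $H^1$. But on $\mathbb T$ it agrees with a rational function that has a pole at every zero of $B$.

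\begin{prop}\label{prop:inv}
Let $n\geq2d$ and $\kappa\neq0$, and let $P$ be reduced. Then every majorant of $K^P$ has the form $S+\te g\te^*$, where $0\leq g\leq P$ and $\cran g$ is $R$-invariant.
\end{prop}
\begin{proof}
Take $M,h,g$ from Lemma \ref{lem:shape}. The spaces $\cX=\cran h\subset\cV^\perp$ and $\cY=\cran g\subset\cV$ are orthogonal.

Let $y\in\one^\perp\otimes\cE$ be supported on the first $2d$ nodes, and put $(u,u')=(e^*Z^*y,\te^*y)$. By the definition of $\omega$, these pairs fill the orthogonal complement of $(\omega_1,\omega_0)\otimes\cE$. By \eqref{eq:Delta} and \eqref{eq:mod},
\[
\langle M(Ru,u'),(Ru,u')\rangle\geq\langle M(u,R^*u'),(u,R^*u')\rangle .
\]
If also $u\perp\cX$ and $u'\perp\cY$, this reads $-\langle hRu,Ru\rangle\geq\langle gR^*u',R^*u'\rangle$. So $Ru\perp\cX$ and $R^*u'\perp\cY$. Taking orthogonal complements, we find that $R^*\cX\oplus R\cY$ lies in the closure of
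\[
(\cX\oplus\cY)+(\omega_1,\omega_0)\otimes\cE .
\]
This sum is closed. Indeed, since $\cX\perp\cY$, the quantity $|\kappa|\|x\|^2=|\langle\omega_0\otimes x,\omega_1\otimes x\rangle|$ is at most a constant times $\|x\|$ times the distance from $(\omega_1,\omega_0)\otimes x$ to $\cX\oplus\cY$.

Set $\cE_0=\{x\mid\omega_0\otimes x\in\cY\}$ and $\cE_1=\{x\mid\omega_1\otimes x\in\cX\}$. Then $\cE_0\perp\cE_1$, because $\kappa\neq0$, and we have shown that
\begin{equation}\label{eq:almost}
R^*\cX\subset\cX+\omega_1\otimes\cE_0,\qquad R\cY\subset\cY+\omega_0\otimes\cE_1 .
\end{equation}

Let $x\in\cE_1$ and suppose that $f\otimes x\in\cX$. Then $R^*f\otimes x-\omega_1\otimes x'\in\cX$ for some $x'\in\cE_0$. Pairing with $\omega_0\otimes x'\in\cY$ gives $x'=0$. Hence $\cX\cap(\cK_B\otimes x)$ is $R^*$-invariant. It contains $\omega_1\otimes x$, and $P$ is reduced, so $x=0$. Thus $\cE_1=0$ and $\cY$ is $R$-invariant.

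The vector $\omega_0$ is cyclic for $R$, since $\omega$ does not vanish at any zero of $B$. So $\cK_B\otimes\cE_0\subset\cY$, and therefore $\cX\subset\cK_B\otimes\cE_0^\perp$. Now \eqref{eq:almost} gives $R^*\cX\subset\cX$. Hence $\cX=0$ and $M=0\oplus g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
Let $P$ be reduced and let $\pi$ be a coextension of $\rho_P$. Choose a majorant of $\pi$. By Proposition \ref{prop:inv}, the induced majorant is $S+\te g\te^*$ with $\cY=\cran g$ invariant for $R$.

The scalar matrices $(e,\te)$ and $(\one,\te)$ are injective, because nonzero elements of $\cK_{B^2}$ and $\cK_{zB}$ have fewer than $2d$ zeros. By \eqref{eq:mod}, the three ranges in \eqref{eq:ranges} lie in the closed spaces
\[
e\cV^\perp+\te\cY,\qquad e\cV,\qquad\one\otimes\cE+\te\cY .
\]
Since $1-\overline{z_\ell}R$ maps $\cY$ onto itself, the third inclusion gives $w=S\xi+\te b$ with $\xi\in\delta_\ell\otimes\cE$ and $b\in\cY\subset\cV$. As in Lemma \ref{lem:triv}, it follows that
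\[
v-K^P\xi\in(e\cV^\perp+\te\cY)\cap e\cV=0 .
\]
So the coextension is trivial. By Lemma \ref{lem:red} this holds for all $P$, and by Lemma \ref{lem:dual} all extensions are trivial too.

Thus every $\rho_P$ is maximal, and $\fC=C^*_e(\cA)$. Every $*$-representation of the subalgebra $\fC\subset M_n(G_r^{nc})$ is a summand of some $\sigma_P$. Hence it has the unique extension property.

Finally, let $P,P'$ be reduced and let $U$ be a unitary with $U\rho_{P'}=\rho_PU$. Then $X=(K^P)^{1/2}U(K^{P'})^{-1/2}$ commutes with $Z$, so $X=\diag(X_j)$. Also $XK^{P'}X^*=K^P$. Thus $XSX^*$ is a majorant of $K^P$, and $XSX^*\geq S$ by Proposition \ref{prop:inv}. By symmetry, equality holds, so $X_iX_j^*=1$ for all $i,j$. Hence $X=1\otimes u$ with $u$ unitary, $U=X$, and $1\otimes u$ conjugates $P'$ to $P$. In particular, the subrepresentations of $\sigma_P$ are those given by summands of $P$. The classification follows.
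\end{proof}

\begin{remark}
For $\node$, the rank one projections on $\cK_B$ form a copy of $\mathbb P^1(\C)$. All of them are reduced except the two for which $\cV$ vanishes at $0$ or at $\lambda$. These two are equivalent to the Szeg\H{o} representation $\rho_S$, which corresponds to $P=1$. So for $n\geq4$ every point of $\mathbb P^1(\C)$ gives a boundary representation. This was predicted in \cite{BAS}, up to a finite set.
\end{remark}

\begin{prop}\label{prop:notmax}
If $n=d+1$, then the Szeg\H{o} representation $\rho_S$ is not maximal.
\end{prop}
\begin{proof}
Choose $g$ on $\cK_B$ with $0<g<1$ and $g-RgR^*>0$, and put $L=S+\te g\te^*$. On $\one^\perp$, the form $L-ZLZ^*$ equals $\te(g-RgR^*)\te^*$, which is positive definite there because $(\one,\te)$ is invertible. After scaling $g$ down, we have $L-ZLZ^*>0$. Also $S-DLD^*=e(1-g)e^*$ has range $\ran e$.

Since $\dim\ran e\geq2$, there is $v\notin\C S\delta_1$ with $(1-\overline{B(z_1)}D)v\in\ran e$. Fix $1<\theta<|B(z_1)|^{-2}$ and repeat the node $z_1$. For large $t$, the matrix $\left(\begin{smallmatrix}L&v\\v^*&\theta t\end{smallmatrix}\right)$ is a majorant of $K'=\left(\begin{smallmatrix}S&v\\v^*&t\end{smallmatrix}\right)>0$ with respect to $Z\oplus z_1$. By Lemma \ref{lem:maj}, $\rho_{K'}$ is a representation. It is a coextension of $\rho_S$, and it is trivial only if $v\in\C S\delta_1$.
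\end{proof}

\section{The $C^*$-envelope}\label{sec:env}

\begin{thm}\label{thm:env}
If $n\geq3$ and $F$ is not exceptional, then $\fC=C^*_e(\cA)$.
\end{thm}

Call $P$ \emph{essential} if $\sigma_P$ annihilates the kernel of the canonical map $\fC\to C^*_e(\cA)$. Equivalently, $\rho_P$ extends to a $*$-representation of $C^*_e(\cA)$. Call $P$ \emph{balanced} if $\rank P=\dim\cE<\infty$.

\begin{lem}\label{lem:bal}
If for every $m$ a dense set of balanced projections on $\C^r\otimes\C^m$ is essential, then $\fC=C^*_e(\cA)$.
\end{lem}
\begin{proof}
Being essential passes to norm limits and to direct summands. Every $P$ with $\dim\cE<\infty$ becomes balanced after adding copies of the projections $0$ and $1$ on $\C^r$. So all such $P$ are essential.

Any projection on $\C^r\otimes\cE$ is a strong limit of finite rank projections, and each of these is supported on $\C^r\otimes\cE_0$ with $\dim\cE_0<\infty$. Thus the finite-dimensional $\sigma_P$ separate the points of $\fC$.
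\end{proof}

\begin{prop}\label{prop:crit}
Let $P$ and $P'$ act on $\C^r\otimes\cE$ and $\C^r\otimes\cE'$, with $\cE,\cE'$ finite-dimensional, and let $P_k\to P\oplus P'$. Suppose that for every choice of majorants $L_k$ of $K^{P_k}$, the compressions of $L_k$ to $\C^n\otimes\cE$ converge to $S$. Then $P$ is essential.
\end{prop}
\begin{proof}
Majorants are uniformly bounded. By Lemma \ref{lem:triv}, applied to the coextension $\rho_P\oplus\rho_{P'}$, every limit point of $(L_k)$ has the form $S\oplus L'$. By Lemma \ref{lem:dual}, the hypothesis therefore also holds for $P_k^\dagger\to P^\dagger\oplus P'^\dagger$.

Put $H=\C^n\otimes(\cE\oplus\cE')$. Let $\pi_k$ be a maximal dilation of $\rho_{P_k}$, written in lower triangular form on $H_k^-\oplus H\oplus H_k^+$. An ultraproduct $\pi$ of the $\pi_k$ along a free ultrafilter acts on $H^-\oplus H\oplus H^+$. It extends to a $*$-representation of $C^*_e(\cA)$, and it dilates $\rho_P\oplus\rho_{P'}$.

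The restriction of $\pi_k$ to $H\oplus H_k^+$ is a coextension of $\rho_{P_k}$; choose a majorant for it. The ultraproduct of these majorants is a majorant of $\pi|_{H\oplus H^+}$. This restriction is a coextension of $\rho_P$, and by hypothesis the induced majorant of $K^P$ is $S$. By Lemma \ref{lem:triv}, $\C^n\otimes\cE$ is invariant for $\pi(\cA)$. The same argument for the transposes shows that it is invariant for $\pi(\cA)^*$. So $\rho_P$ is a summand of $\pi$.
\end{proof}

\subsection{Exceptional triples}

\begin{prop}\label{prop:exc}
Let $d=2$ and $n=3$. Then $F$ is exceptional if and only if $\te\cV=e\cV^\perp$ for some line $\cV\subset\cK_B$. In that case $C^*_e(\cA)\cong M_3$, and the map $\fC\to C^*_e(\cA)$ is not injective.
\end{prop}
\begin{proof}
The functions in $\cK_{B^2}=\cK_B\oplus B\cK_B$ that vanish on $F$ are the multiples of $\omega=q^{-2}\prod_j(z-z_j)$. Write $\omega=f+Bg$ with $f,g\in\cK_B$; both are nonzero. A line as in the statement exists if and only if $f\perp g$. Up to a unimodular constant,
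\[
\langle f,g\rangle=\langle B\omega,\omega\rangle=\frac1{2\pi i}\oint_{\mathbb T}\frac{\chi_F(z)\,dz}{(z-\lambda_1)(z-\lambda_2)} .
\]
This vanishes exactly when $\chi_F\in H_B$.

Suppose that $\te\cV=e\cV^\perp$. Then
\[
K^P-DK^PD^*=ePe^*+DeP^\perp e^*D^*
\]
has rank one. Hence $K^P=XS_BX^*$, where $X$ is diagonal and $S_B=[(1-B(z_i)\overline{B(z_j)})^{-1}]$. In particular, the points $B(z_j)$ are distinct.

Composition with $B$ gives a completely contractive isomorphism $H^\infty/I_{B(F)}\to\cA$. Followed by $\rho_P$, it is completely isometric, by the matricial Pick theorem. So $\rho_P$ is completely isometric. It is irreducible, because $S_B$ has no zero entries. Since $M_3$ is simple, $C^*_e(\cA)\cong M_3$.

If $\fC$ were $M_3$, every $\sigma_P$ would be a multiple of its unique boundary representation. This contradicts Proposition \ref{prop:notmax}.
\end{proof}

\subsection{More nodes than the degree}

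In this subsection, until Proposition \ref{prop:more}, we assume that $n=d+1$ and that $F$ is not exceptional. For $\mu\in\C$ put
\[
c(\mu)=\Bigl(\prod_{i\neq j}(\mu-z_i)\Bigr)_{j=1}^n\neq0,\qquad\text{so that}\qquad Zc(\mu)-\mu c(\mu)\in\C\one .
\]
A subspace $W\subset\C^n\otimes\C^m$ of codimension $m$ is the kernel of a surjection $\eta$ onto $\C^m$. The formula $\eta(\mu)x=\eta(c(\mu)\otimes x)$ identifies linear maps $\eta$ with $m\times m$ matrix polynomials of degree at most $d$. The polynomial $p_W(\mu)=\det\eta(\mu)$ is determined by $W$ up to a constant.

By Lagrange's formula, the polynomials of the hyperplanes $\ran\te$ and $\ran e$ are the numerator and the denominator of $B$, respectively. In particular, these hyperplanes differ. Write $\ran\te=u_0^\perp$ and $\ran e=u_1^\perp$. For a balanced $P$, put $W_P=\te\cV+e\cV^\perp$.

\begin{lem}\label{lem:base}
There is a rank one projection $P_0$ on $\cK_B$ such that $W_{P_0}$ is a hyperplane whose polynomial has $d$ zeros in $\D$.
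\end{lem}
\begin{proof}
The sesquilinear form $\mathfrak q(u,v)=\langle\te e^*u,v\rangle$ has rank $d$. We have $\mathfrak q(\cdot,u_0)=0$ and $\mathfrak q(u_0,\cdot)\neq0$. So near $u_0$ the equation $\mathfrak q(u,u)=0$ defines a real manifold $\mathcal N$ of codimension two.

For $u\in\mathcal N$ take $\cV=\C e^*u$. Then $W_P\subset u^\perp$, with equality if $\te\cV\not\subset\ran e$, that is, if $\mathfrak q(u,u_1)\neq0$. For $u$ close to $u_0$, the polynomial of $u^\perp$ has $d$ zeros in $\D$.

So we are done unless the nonzero functional $\mathfrak q(\cdot,u_1)$ vanishes on $\mathcal N$ near $u_0$. In that case $\mathcal N$ contains an open piece of a complex hyperplane. By polarization, $\mathfrak q$ vanishes on this hyperplane, so it has rank at most two and $d=2$. Moreover, the line $\cV=\C e^*u_0$ satisfies $\te\cV\subset\ran e\cap u_0^\perp=e\cV^\perp$. Thus $F$ is exceptional, contrary to our assumption.
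\end{proof}

A balanced $P$ on $\cK_B\otimes\C^m$ is \emph{generic} if $W=W_P$ has dimension $dm$ and:
\begin{enumerate}
\item[(a)] $p_W$ has $dm$ distinct zeros $\mu_i$, none of them a zero of the numerator or the denominator of $B$;
\item[(b)] if $0\neq x_i\in\ker\eta(\mu_i)$, then any $m$ of the vectors $x_i$ are linearly independent;
\item[(c)] $\mu_i\overline{\mu_k}\neq1$ for all $i,k$.
\end{enumerate}
Under (a), the leading coefficient of $\eta$ is invertible, so $W$ is a complement of $\one\otimes\C^m$. The vectors $w_i=c(\mu_i)\otimes x_i\in W$ are eigenvectors of $Z$ modulo $\one\otimes\C^m$, with distinct eigenvalues. Hence they form a basis of $W$.

\begin{lem}\label{lem:gen}
The generic projections contain a dense open subset of the balanced projections on $\cK_B\otimes\C^m$.
\end{lem}
\begin{proof}
Condition (a) holds for $\eta$ outside a proper algebraic set. Suppose that (a) holds and (b) fails. After renumbering and rescaling, $x_1+\cdots+x_s=0$ for some $s\leq m$. Up to a common factor of the $x_i$, the data $(\mu_i,x_i)_{i\leq s}$ depend on $s+(s-1)m-1<sm$ parameters. They impose $sm$ independent linear conditions on $\eta$, since the $w_i$ are independent. So (a) and (b) hold for all $W$ outside a proper algebraic subset of the Grassmannian.

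A general $W$ is transversal to $(\ran e\cap\ran\te)\otimes\C^m$. It is then the sum of its intersections with $\ran e\otimes\C^m$ and $\ran\te\otimes\C^m$, each of dimension $(d-1)m$. Thus $W=\te\cV+e\cV'$ with $\dim\cV=m$ and $\dim\cV'=(d-1)m$. Consequently, (a) and (b) hold on a nonempty Zariski open set of pairs $(\cV,\cV')$.

In the usual charts, $\cV$ is the graph of a matrix $t$ and $\cV^\perp$ is the graph of $-t^*$. A nonzero polynomial in $(t,t')$ cannot vanish at $(t,-t^*)$ for all $t$ in an open set. This deals with (a) and (b). Finally, $\prod_{i,k}(1-\mu_i\overline{\mu_k})$ is a rational function of the real coordinates of $P$, and it is nonzero at $P_0\otimes1_m$.
\end{proof}

The next proof rests on the classical inertia argument for Stein inequalities.

\begin{lem}\label{lem:inertia}
If $P$ is generic and fewer than $m$ of the $\mu_i$ lie outside $\D$, then $S$ is the only majorant of $K^P$.
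\end{lem}
\begin{proof}
Let $S+\Delta$ be a majorant. By Lemma \ref{lem:shape}, $\ran\Delta\subset W_P$, so $\Delta=\sum A_{ik}w_iw_k^*$. The $w_i$ are independent modulo $\one\otimes\C^m$. Hence the Stein inequality in \eqref{eq:Delta} says that
\[
G=[(1-\mu_i\overline{\mu_k})A_{ik}]\geq0 .
\]
Let $\mathcal J=\{i\mid G_{ii}>0\}$. Split $\mathcal J=\mathcal J_+\cup\mathcal J_-$ according to whether $|\mu_i|<1$ or $|\mu_i|>1$. By (c), the matrix $A$ is supported on $\mathcal J\times\mathcal J$.

The matrix $[(1-\mu_i\overline{\mu_k})^{-1}]$ is positive definite on $\mathcal J_+$ and negative definite on $\mathcal J_-$. By the Schur product theorem, so is $A$. Hence $A_{\mathcal J}$ is invertible, with $|\mathcal J_+|$ positive and $|\mathcal J_-|$ negative eigenvalues.

By \eqref{eq:Delta}, $\Delta\leq0$ on $u_0\otimes\C^m$ and $\Delta\geq0$ on $u_1\otimes\C^m$. By (a) and (b), the map $x\mapsto(w_i^*(u_\nu\otimes x))_{i\in\mathcal J}$ has rank $\min(|\mathcal J|,m)$ for $\nu=0,1$. Therefore
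\[
\min(|\mathcal J|,m)\leq|\mathcal J_-|,\qquad\min(|\mathcal J|,m)\leq|\mathcal J_+| .
\]
Since $|\mathcal J_-|<m$, the first inequality gives $\mathcal J_+=\emptyset$. The second then gives $\mathcal J=\emptyset$.
\end{proof}

\begin{prop}\label{prop:more}
If $F$ contains a non-exceptional subset $F'$ of $d+1$ points, then $\fC=C^*_e(\cA)$.
\end{prop}
\begin{proof}
We apply the preceding lemmas to $F'$. Let $P$ be generic on $\cK_B\otimes\C^{m_1}$, and choose $m_0>dm_1$. Choose generic projections $P_k\to P\oplus(P_0\otimes1_{m_0})$. By continuity of zeros, for large $k$ at most $dm_1$ zeros of the polynomial of $W_{P_k}$ lie outside $\D$.

Let $S+\Delta$ be a majorant of $K^{P_k}$ on $F$. By Lemma \ref{lem:inertia}, $\Delta$ vanishes on $F'\times F'$. By Lemma \ref{lem:shape}, $\Delta=(e,\te)M(e,\te)^*$ with $M$ supported on $\cV_k^\perp\oplus\cV_k$. On this space $(e,\te)$ remains injective after restriction to $F'$, because $P_k$ is generic. So $M=0$ and $\Delta=0$.

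By Proposition \ref{prop:crit}, $P$ is essential. Now apply Lemmas \ref{lem:gen} and \ref{lem:bal}.
\end{proof}

\subsection{At most as many nodes as the degree}

Now let $3\leq n\leq d$, so that $r=n$ and $e$ is invertible. All spaces in this subsection are finite-dimensional. For linear maps $a,b,y$ into $\C^n\otimes\cE$, put
\[
\Lambda(a,b,y)=aa^*+yy^*-D^*bb^*D-Z^*yy^*Z .
\]
Call $(a,b,y)$ a \emph{certificate} if $\one^*y=0$ and $\Lambda(a,b,y)=0$. In that case, for every majorant $L$ of $K=K^P$,
\begin{multline}\label{eq:cert}
\tr a^*(L-K)a+\tr b^*(K-DLD^*)b+\tr y^*(L-ZLZ^*)y\\
=\|P^\perp e^*a\|_2^2+\|Pe^*b\|_2^2 .
\end{multline}
Indeed, the left side does not depend on $L$, and the right side is its value at $L=S$. We obtain a first certificate from an extremal problem modelled on John's ellipsoid.

\begin{lem}\label{lem:john}
There is a certificate $(a,b,y)$ of injective maps such that $a^*\Pi b=0$ and the row $(a,y)$ has a nonzero kernel.
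\end{lem}
\begin{proof}
Maximize $\log\det K$ over pairs of Hermitian $n\times n$ matrices $(K,L)$ such that
\[
DLD^*\leq K\leq L,\qquad Q:=L-ZLZ^*\geq0,\qquad\one^*K\one\leq1 .
\]
The feasible set is compact, since $1\geq\one^*DLD^*\one=\tr(QD^*\overline SD)$. Suitable scalar matrices are strictly feasible. So the maximum is attained at some $K>0$, and the Karush--Kuhn--Tucker conditions hold. Write the three matrix multipliers as $a_0a_0^*$, $b_0b_0^*$, $y_0y_0^*$ with $a_0,b_0,y_0$ injective. For some $\tau\geq0$, the conditions read
\begin{gather*}
a_0a_0^*-b_0b_0^*=K^{-1}-\tau\one\one^*,\qquad\Lambda(a_0,b_0,y_0)=0,\\
(L-K)a_0=0,\qquad(K-DLD^*)b_0=0,\qquad Qy_0=0 .
\end{gather*}
The first equation gives $\rank a_0\geq n-1$.

Define $X\colon\C^n\otimes\C^n\to\C^n$ by $X(\delta_j\otimes h)=\delta_j\delta_j^*Q^{1/2}h$, so that \eqref{eq:X} holds with $T=Z$. Then $X^*$ is injective, and $(a,b,y)=(X^*a_0,X^*b_0,X^*y_0)$ is a certificate. Moreover,
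\[
a^*\Pi b=a_0^*X\Pi X^*b_0=a_0^*(L-DLD^*)b_0=0 .
\]
Since $X\Pi X^*$ is a positive definite $n\times n$ matrix, we get $\rank b\leq1<\rank a$. The rows $(a,y)$ and $(D^*b,Z^*y)$ have the same range, and the first has the larger domain. So it has a kernel.
\end{proof}

\begin{lem}\label{lem:ext}
Let $(a,b,y)$ be as in Lemma \ref{lem:john} and let $\xi\in\C^n\otimes\cE$. There are maps $a',b',y'$ into $\C^n\otimes\cE$ with $\one^*y'=0$ and
\[
\Lambda\left(\binom{a'}{a},\binom{b'}{b},\binom{y'}{y}\right)=\xi\xi^*\oplus0 .
\]
\end{lem}
\begin{proof}
Choose a unit vector $(s,t)$ with $as+yt=0$. Let $y_1,\ldots,y_n$ be the components of $y$. They sum to zero and $y$ is injective, so any $n-1$ of them are jointly injective. We can therefore choose operators $C_{jk}$, $k\neq j$, such that
\[
\sum_{k\neq j}(\overline{z_k}-\overline{z_j})C_{jk}y_k=\overline{z_j}\,\xi_jt^*\qquad(1\leq j\leq n).
\]
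Then choose the $C_{jj}$ so that $\sum_{j,k}C_{jk}y_k=-\sum_j\xi_jt^*$. With $C=[C_{jk}]$, put
\[
a'=Ca+\xi s^*,\qquad y'=Cy+\xi t^*,\qquad D^*b'=CD^*b .
\]
The two choices say that $Z^*y'=CZ^*y$ and $\one^*y'=0$. Thus
\[
(a',y')=C(a,y)+\xi(s,t)^*,\qquad(D^*b',Z^*y')=C(D^*b,Z^*y).
\]
The claim follows from $\Lambda(a,b,y)=0$ and $as+yt=0$.
\end{proof}

\begin{prop}\label{prop:few}
If $3\leq n\leq d$, then $\fC=C^*_e(\cA)$.
\end{prop}
\begin{proof}
Let $P$ be balanced and put $\beta=\te\cV$. Assume that $\one\otimes\cE$, $\beta$ and $Z\beta$ are linearly independent. This is a Zariski open condition on $\cV$, and it holds for $\beta=Z\one\otimes\cE$ because $n\geq3$. By Lemma \ref{lem:bal}, it suffices to show that such a $P$ is essential.

\emph{Step 1: a triangular certificate.} Let $y_1$ be the projection onto $(\beta+\one\otimes\cE)^\perp$. Then $y_1y_1^*-Z^*y_1y_1^*Z$ is negative definite on $\beta$. Perturb $y_1$ so that this remains true and $\ran y_1=\one^\perp\otimes\cE$. Put
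\[
a_1=t^{-1}(e^*)^{-1}P,\qquad b_1=t(e^*)^{-1}P^\perp .
\]
Since $\ker b_1^*D=\beta$, the operator $\Lambda(a_1,b_1,y_1)$ is negative definite for large $t$. Fix such a $t$ and write this operator as $-\sum_i\xi_i\xi_i^*$.

Apply Lemma \ref{lem:ext} to each $\xi_i$, using a separate copy of the certificate of Lemma \ref{lem:john}. Let $(a_2,b_2,y_2)$ be the direct sum of these copies, with values in $\C^n\otimes\cE'$. We obtain maps $a_{12},b_{12},y_{12}$ such that
\[
a_\varepsilon=\begin{pmatrix}\varepsilon a_1&\varepsilon a_{12}\\0&a_2\end{pmatrix},\qquad
b_\varepsilon=\begin{pmatrix}\varepsilon b_1&\varepsilon b_{12}\\0&b_2\end{pmatrix},\qquad
y_\varepsilon=\begin{pmatrix}\varepsilon y_1&\varepsilon y_{12}\\0&y_2\end{pmatrix}
\]
form a certificate for $\varepsilon=1$, and hence for every $\varepsilon>0$.

\emph{Step 2: the perturbed projection.} The maps $e^*a_2$ and $e^*b_2$ are injective and have orthogonal ranges. Let $P'$ be the projection onto the range of $e^*a_2$. Choose $\Omega$ with $\Omega e^*a_2=e^*a_{12}$ and $\Omega e^*b_2=e^*b_{12}$. Define
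\[
U_\varepsilon=\exp\left(\varepsilon\begin{pmatrix}0&\Omega\\-\Omega^*&0\end{pmatrix}\right),\qquad P_\varepsilon=U_\varepsilon(P\oplus P')U_\varepsilon^* .
\]
Then
\[
e^*a_\varepsilon=U_\varepsilon(\varepsilon e^*a_1\oplus e^*a_2)+O(\varepsilon^2),\qquad e^*b_\varepsilon=U_\varepsilon(\varepsilon e^*b_1\oplus e^*b_2)+O(\varepsilon^2).
\]
So for $P_\varepsilon$ and $(a_\varepsilon,b_\varepsilon,y_\varepsilon)$, the right side of \eqref{eq:cert} is $O(\varepsilon^4)$.

\emph{Step 3: passing to the limit.} Let $L_\varepsilon$ be majorants of $K^{P_\varepsilon}$. Let $L$ be a limit point, as $\varepsilon\to0$, of their compressions to $\C^n\otimes\cE$. Then $L$ is a majorant of $K=K^P$. The terms on the left of \eqref{eq:cert} are traces of positive matrices. Keep only the first block column in each, divide by $\varepsilon^2$, and let $\varepsilon\to0$. We get
\[
(L-K)a_1=0,\qquad(K-DLD^*)b_1=0,\qquad(L-ZLZ^*)y_1=0 .
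\]
The third equation gives $L-ZLZ^*=\one\one^*\otimes G$, so $L=S\otimes G$ for some $G$. The first two equations also hold with $S$ in place of $L$. Subtracting, we see that $1\otimes(G-1)$ kills $\ran a_1+\ran b_1=\C^n\otimes\cE$. Hence $L=S$, and $P$ is essential by Proposition \ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:env}]
If $n\leq d$, use Proposition \ref{prop:few}. If $n>d\geq3$, or if $d=2$ and $n=3$, use Proposition \ref{prop:more}. If $d=2$ and $n\geq4$, use Theorem \ref{thm:bdry}.
\end{proof}

\section{The size of the envelope}\label{sec:size}

\begin{thm}\label{thm:size}
Let $n\geq3$ and let $F$ be non-exceptional. For every unital $C^*$-algebra $\fD=C^*(1,t)$, the algebra $M_n(\fD)$ is a quotient of $C^*_e(\cA)$. In particular, $C^*_e(\cA)$ is not exact and not of type I.
\end{thm}

Suppose that $K>0$ and that all its blocks $K_{1j}$ are invertible. Let $u_j$ be the unitary part of $K_{11}^{-1/2}K_{1j}K_{jj}^{-1/2}$, and put
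\[
\hat K=XKX^*,\qquad X=\diag(u_jK_{jj}^{-1/2}).
\]
Then $\hat K_{jj}=1$, the blocks $\hat K_{1j}$ are positive and invertible, and $\rho_{\hat K}$ is equivalent to $\rho_K$. The following lemma adapts the irreducibility argument of \cite[Section 3]{BAS} to operator entries.

\begin{lem}\label{lem:gener}
$C^*(\rho_{\hat K}(\cA))=M_n(C^*(\{\hat K_{ij}\}))$.
\end{lem}
\begin{proof}
The inclusion $\subset$ is clear. Let $E_{ij}$ be the matrix units. The left side contains the range projection $\hat K^{1/2}E_{jj}\hat K^{1/2}$ of the idempotent $\rho_{\hat K}(\delta_j)^*$. It therefore contains the sum $\hat K$ of these projections, and then each $E_{jj}$ and each $E_{ij}\otimes\hat K_{ij}$. Polar decomposition of $E_{1j}\otimes\hat K_{1j}$ gives $E_{1j}$.
\end{proof}

\begin{lem}\label{lem:imm}
Under the hypotheses of Theorem \ref{thm:size}, there are orthonormal vectors $v,v'\in\C^r$ with the following property. If $P(\tau)$ is the projection onto $\C(v+\tau v')$, then $\tau\mapsto\hat K^{P(\tau)}$ is defined near $0\in\C$ and is a real immersion at $0$.
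\end{lem}
\begin{proof}
Every projective line of rank one projections contains a point with $(ev)_1=0$. There the first row of $K^P$ is that of $DSD^*$, which has no zeros. By real analyticity, $\hat K^P$ is defined on a dense open subset of the line. It suffices to find a line on which it has rank two somewhere.

Let $r\geq3$. The first three rows of $e$ are independent. So we can choose orthonormal $v,v'$ with
\[
(ev)_2=(ev)_3=(ev')_3=0,\qquad(ev)_1\neq0,\qquad(ev')_2\neq0 .
\]
Along $P(\tau)$, the entries $K_{13}$ and $K_{23}$ are nonzero constants, and $K_{22}$ is constant to first order. The entry $K_{12}$ changes by $\overline\tau(ev)_1\overline{(ev')_2}$ to first order. Thus $K_{12}K_{23}/(K_{22}K_{13})$ is a local diffeomorphism near $\tau=0$. This quantity takes the same value on $K$ and on $\hat K$, so $\hat K^{P}$ has rank two at nearby points of its domain.

Let $r=2$, so that $d=2$. By the constant rank theorem, it suffices to show that $P\mapsto\hat K^P$ is injective on some open set. For $n\geq4$ this follows from Theorem \ref{thm:bdry}. For $n=3$, Lemmas \ref{lem:base}--\ref{lem:inertia} give an open set of projections near $P_0$ for which $S$ is the only majorant. If two of them satisfy $K^{P'}=XK^PX^*$ with $X$ diagonal, then $XSX^*=S$. So $X$ is a unimodular scalar and $P=P'$.
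\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Represent $\fD$ faithfully on $\cE$, and rescale $t$ so that it has small norm. With $v,v'$ from Lemma \ref{lem:imm}, put
\[
w=v\otimes1+v'\otimes t,\qquad P(t)=w(1+t^*t)^{-1}w^* .
\]
The entries of $\hat K^{P(t)}$ are convergent noncommutative power series in $t$ and $t^*$. By Lemma \ref{lem:imm}, some linear combination of these entries, their adjoints and $1$ has the form
\[
s=t+\Phi(t,t^*),
\]
where $\Phi$ has only terms of degree at least two.

The map $x\mapsto s-\Phi(x,x^*)$ is a strict contraction of a small ball of $\fD$ into itself, with fixed point $t$. The iterates of $0$ lie in $C^*(s)$, so $t\in C^*(s)$. By Lemma \ref{lem:gener}, $\sigma_{P(t)}(\fC)\cong M_n(\fD)$. By Theorem \ref{thm:env}, $\fC=C^*_e(\cA)$.

For the last claim, take $\fD=C^*(\mathbb Z_2*\mathbb Z_3)$. It is generated by two self-adjoint elements, so it is singly generated. It contains $C^*(\mathbb F_2)$, which is not exact. Exactness passes to subalgebras and quotients, and type I algebras are exact; see \cite{BO}.
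\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $F$ meets $\{0,\lambda\}$, then $I_F=\theta H^\infty$ for a finite Blaschke product $\theta$. So $\node/I_F$ embeds completely isometrically in $H^\infty/\theta H^\infty$, and hence in a matrix algebra \cite{Sar}. If $n\leq2$, the quotient embeds completely isometrically in $M_2$; see \cite{DPRS}. Finally, \eqref{eq:excnode} is the equation $\chi_F(\lambda)=\chi_F(0)$. The remaining cases therefore follow from Proposition \ref{prop:exc} and Theorem \ref{thm:size}.
\end{proof}

\begin{remark}
It is asked in \cite{BAS} whether $\Psi\in\fC$. This never happens. The scalar projections $P=0$ and $P=1$ give equivalent representations of $\fC$, whereas $K^0=DSD^*$ and $K^1=S$ have different traces. In particular, $\fC$ is a proper subalgebra of $M_n(G_r^{nc})$.
\end{remark}

For non-exceptional $F$ with $3\leq n<2d$, we have identified the envelope but have not listed the boundary representations. The following question remains open.

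\begin{quest}
Let $d\geq3$ and $d+2\leq n<2d$. Is every $\rho_P$ maximal?
\end{quest}

\end{document}
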